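# Morita and derived equivalence of quantum generalized Weyl algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the quantum generalized Weyl algebras over $k[h]$ and $k[h^{\pm1}]$ up to isomorphism, Morita equivalence and derived equivalence. The field, the parameter $q\neq0,1$ and the nonzero defining polynomial are arbitrary. The three classifications are different. We also determine the Picard group when the defining polynomial is not a monomial.

## 1. Introduction

Let $k$ be a field, $D$ one of $k[h]$ and $k[h^{\pm1}]$, $q\in k\setminus\{0,1\}$, and $0\ne a\in D$. Let $\sigma$ be the automorphism $h\mapsto qh$. The quantum generalized Weyl algebra $\mathcal A(D,q,a)$ is generated over $D$ by $x,y$, subject to
$$xh=qhx,\qquad hy=qyh,\qquad yx=a,\qquad xy=\sigma(a).$$
All isomorphisms and equivalences are $k$-linear.

### Previous results

For $q$ not a root of unity, the isomorphism problem was solved by Bavula and Jordan [BJ] over $k[h^{\pm1}]$ and by Richard and Solotar [RS] over $k[h]$. Suárez-Alvarez and Vivas [SV] solved it for all $q\neq1$ in characteristic zero. Chan, Gaddis, Won and Zhang [CGWZ] later treated roots of unity, including tensor products, by means of discriminants.

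For Morita equivalence only partial results were available. Over an algebraically closed field of characteristic zero, [RS, §3] shows that the group $\langle q\rangle$ is an invariant. For $D=k[h]$ and $q$ of infinite order, it records that $\deg a$ and $\deg\gcd(a,da/dh)$ are invariants, and notes that Hodges' root-shifting construction [H] gives some equivalences. Berest, Ramadoss and Tang [BRT] determined the Picard group and Morita class of the complex quantum torus for $q$ of infinite order. For the classical algebras, where $\sigma(h)=h-1$, Tikaradze [T] solved the Morita problem for complex polynomials with distinct roots. I know of no earlier Morita or derived classification of the quantum family.

### New results

A *prime* means a maximal ideal of $D$. For a prime $\mathfrak p$, put $\mathfrak p_i=\sigma^{-i}(\mathfrak p)$. Thus $\mathfrak p_i=(h-q^ip)$ if $\mathfrak p=(h-p)$.

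The **word** of $a$ on the orbit $O=\{\mathfrak p_i\}$ is the list of the nonzero multiplicities $\operatorname{ord}_{\mathfrak p_i}a$, in order of increasing $i$. If $O$ is finite, we go once around $O$ and take the list up to rotation. The **partition** of $a$ on $O$ is the same list with its order forgotten. When $D=k[h]$, the singleton $\{(h)\}$ counts as an orbit.

**Theorem A.** *The algebras $\mathcal A(D,q,a)$ and $\mathcal A(D',q',b)$ are (i) isomorphic, (ii) Morita equivalent, or (iii) derived equivalent if and only if $D'=D$, $q'=q^{\pm1}$, and there are $\gamma\in k^\times$ and $\varepsilon=\pm1$, with $\varepsilon=1$ if $D=k[h]$, such that $c=b(\gamma h^\varepsilon)$ satisfies, respectively:*

*(i) $c\in D^\times a$;*

*(ii) $c$ and $a$ have the same word on every $\sigma$-orbit;*

*(iii) $c$ and $a$ have the same partition on every $\sigma$-orbit.*

Part (i) in characteristic zero is the theorem of [SV]. Parts (ii) and (iii) are the main new results, and the proof also gives (i) in every characteristic.

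For example, take $D=k[h]$, $q$ of infinite order, and the polynomials
$$(h-1)(h-q)^2,\qquad (h-1)(h-q^2)^2,\qquad (h-1)^2(h-q).$$
The first two give Morita equivalent, nonisomorphic algebras. The third gives an algebra that is derived equivalent to them but not Morita equivalent to them. For squarefree $a$, conditions (ii) and (iii) coincide.

For the second result, put $\nu_O(\varphi)=\sum_{\mathfrak p\in O}\operatorname{ord}_{\mathfrak p}\varphi$ for $\varphi\in k(h)^\times$, and define the following groups.

- $\Gamma$ consists of the pairs $(\tau,\delta)$ where $\tau\colon h\mapsto\gamma h^\varepsilon$ is an automorphism of $D$, $\delta=\pm1$, $q^{\varepsilon\delta}=q$, and $\tau(a)$ has the same words as $a$.
- $\Pi=\bigoplus_O n_O\mathbb Z$. Here $O$ runs over the finite orbits on which the word of $a$ is nonempty, and $n_O$ is the sum of the letters in a shortest period of that cyclic word.
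- $\Pi_0\subseteq\Pi$ is generated by $(\ell\,\nu_O(a)/|O|)_O$ if $q$ has finite order $\ell$, and is zero otherwise.
- $\Delta=\{d/\sigma(d):d\in D^\times\}$. This is $1$ for $k[h]$ and $\langle q\rangle$ for $k[h^{\pm1}]$.

**Theorem B.** *If $a$ is not a monomial, there is an exact sequence*
$$1\to (D^\times/\Delta)\times(\Pi/\Pi_0)\to \operatorname{Pic}_k\mathcal A(D,q,a)\to\Gamma/\langle(\sigma,1)\rangle\to1 .$$

Section 3 constructs the equivalences. Section 4 shows that, for nonmonomial $a$, every derived equivalence identifies the two subrings $D$. Sections 5 and 6 then recover the words and the partitions.

## 2. Preliminaries

Modules are right modules unless stated otherwise. Write $A=\mathcal A(D,q,a)$. It is a noetherian domain [B], graded by $A_j=Dx^j$ and $A_{-j}=Dy^j$ for $j\geq0$. Put
$$K=k(h),\quad T=K[x^{\pm1};\sigma],\quad R_+=D[x^{\pm1};\sigma],\quad R_-=D[y^{\pm1};\sigma^{-1}],\quad Q=\operatorname{Frac}A .$$
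The ring $T$ is the localization of $A$ at $D\setminus0$. It is a principal ideal domain on both sides, and its units are its nonzero homogeneous elements. In $T$ we have $y=ax^{-1}$, and comparing homogeneous components gives
$$A=R_+\cap R_-.\tag{1}$$

Since $A$ lies between a quantum plane and a quantum torus, $\operatorname{GKdim}A=2$. Its centre is $k$ if $q$ has infinite order. If $q$ has order $\ell$, the centre is the two-dimensional affine domain generated by $D^\sigma,x^\ell,y^\ell$, and $A$ is finite over it.

If $q$ has infinite order, every nonzero ideal of $A$ meets $D\setminus0$. Indeed, the operation $u\mapsto uh-q^jhu$ kills exactly the degree $j$ component of $u$. So the ideal contains a nonzero homogeneous element, which we multiply by a power of $x$ or $y$.

### Partial sums

For $i\in\mathbb Z$ put $\theta^a_{\mathfrak p}(i)=\operatorname{ord}_{\mathfrak p}(x^iy^i)$. Then
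$$\theta^a_{\mathfrak p}(0)=0,\qquad \theta^a_{\mathfrak p}(i)-\theta^a_{\mathfrak p}(i-1)=\operatorname{ord}_{\mathfrak p_i}a.$$
Let $\Sigma_{\mathfrak p}(a)\subseteq\mathbb Z$ be the image of $\theta^a_{\mathfrak p}$. It satisfies
$$\Sigma_{\mathfrak p_i}(a)=\Sigma_{\mathfrak p}(a)-\theta^a_{\mathfrak p}(i).\tag{2}$$
The word of $a$ lists the gaps between consecutive elements of $\Sigma_{\mathfrak p}(a)$, over a period $\nu_O(a)$ if the orbit $O$ of $\mathfrak p$ is finite. Hence, if $\nu_O(c)=\nu_O(a)$, the words of $c$ and $a$ on $O$ agree exactly when $\Sigma_{\mathfrak p}(c)$ is a translate of $\Sigma_{\mathfrak p}(a)$.

For $w\in K^\times$, put $s(\mathfrak p)=\operatorname{ord}_{\mathfrak p}w$. Taking differences in $i$ shows that $c\in D^\times a\,w/\sigma^{-1}(w)$ if and only if
$$\theta^c_{\mathfrak p}(i)+s(\mathfrak p)=\theta^a_{\mathfrak p}(i)+s(\mathfrak p_i)\qquad(i\in\mathbb Z)\tag{3}$$
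for one, equivalently every, $\mathfrak p$ in each orbit.

### Standard results used

**(F1)** [R1, R2] For $k$-algebras $A,B$, the following are equivalent:

- they are derived equivalent;
- $K^b(\operatorname{proj}B)\simeq K^b(\operatorname{proj}A)$;
- $B$ is the endomorphism algebra of a tilting complex over $A$;
- there are bounded bimodule complexes ${}_BU_A$ and ${}_AV_B$ with $U\otimes^L_AV\simeq B$ and $V\otimes_B^LU\simeq A$.

The complexes $U,V$ are then perfect on each side.

**(F2)** [R2, AK] Such a $U$ induces an isomorphism $Z(B)\cong Z(A)$, and corresponding central elements act in the same way on $U$ in the derived category of bimodules. It also induces an isomorphism $B/[B,B]\cong A/[A,A]$ of modules over these centres.

**(F3)** [KL, Chapters 3 and 5] A bimodule that is finitely generated on both sides has the same Gelfand–Kirillov dimension on both sides. For a nonzero ideal $I$ of a domain $A$, $\operatorname{GKdim}A/I\le\operatorname{GKdim}A-1$.

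**(F4)** [N] If a set of compact objects in a triangulated category with coproducts has zero right orthogonal, every compact object lies in the thick subcategory it generates.

## 3. Constructing equivalences

Multiplying $y$ by a unit of $D$, substituting $\gamma h^\varepsilon$ for $h$, and interchanging $x$ and $y$ give
$$\mathcal A(D,q^{\pm1},b)\cong\mathcal A\big(D,q,u\,b(\gamma h^\varepsilon)\big)\qquad(u\in D^\times).\tag{4}$$
This proves sufficiency in Theorem A(i). The next two propositions prove it in (ii) and (iii). The first extends the root shifting of [H].

**Proposition 3.1.** *If $a$ and $c$ have the same words, then $\mathcal A(D,q,c)$ is Morita equivalent to $A$.*

*Proof.* In each orbit choose a prime $\mathfrak p$ and an integer $s(\mathfrak p)$ with $\Sigma_{\mathfrak p}(c)+s(\mathfrak p)=\Sigma_{\mathfrak p}(a)$. Define $s(\mathfrak p_i)$ by (3).

On a finite orbit this is well defined because $\nu_O(c)=\nu_O(a)$. On an infinite orbit it vanishes for $|i|\gg0$, because the maxima and minima of the two sets match. It vanishes on orbits with empty word. So $s$ is the divisor of some $w\in K^\times$. By (2), the equality $\Sigma_{\mathfrak p}(c)+s(\mathfrak p)=\Sigma_{\mathfrak p}(a)$ now holds at every prime.

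Let $B\subseteq T$ be generated by $D$, $x$ and $wyw^{-1}$. As $(wyw^{-1})x=aw/\sigma^{-1}(w)$, we have $B\cong\mathcal A(D,q,c)$. By (1), $B=R_+\cap wR_-w^{-1}$. Put
$$M=R_+\cap wR_-,\qquad M'=R_+\cap R_-w^{-1}.$$
These are a $B$-$A$-bimodule and an $A$-$B$-bimodule, with $MM'\subseteq B$ and $M'M\subseteq A$.

Fix a prime $\mathfrak p$. Since $0\in\Sigma_{\mathfrak p}(c)$, we have $s(\mathfrak p)=\theta_{\mathfrak p}^a(i)$ for some $i$. Write $w/(x^iy^i)=e_1/e_2$ with $e_1,e_2\in D\setminus\mathfrak p$. Then
$$e_1x^i=we_2y^{-i}\in M,\qquad x^{-i}e_2=y^ie_1w^{-1}\in M'.$$
Thus $e_1e_2\in MM'$. The ideal $MM'\cap D$ therefore lies in no prime, so $MM'=B$. Interchanging $A$ with $B$ and $w$ with $w^{-1}$ gives $M'M=A$. Hence $M$ is invertible. ∎

The next construction is modelled on the reflection tilting modules of Iyama and Reiten [IR].

**Proposition 3.2.** *Let $\mathfrak p=(\pi)$ be a prime with $\mathfrak p_1\ne\mathfrak p$. Put*
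$$m=\operatorname{ord}_{\mathfrak p}a,\qquad n=\operatorname{ord}_{\mathfrak p_1}a,\qquad c=a\,(\pi/\sigma^{-1}(\pi))^{n-m}.$$
*Then*
$$P=\pi^{-m}A_{<0}\oplus D\oplus\pi^{-n}A_{>0}\subseteq T$$
*is a tilting $A$-module with endomorphism algebra $\mathcal A(D,q,c)$.*

Passing from $a$ to $c$ interchanges two adjacent multiplicities. Such interchanges generate all finitely supported permutations of each orbit, so sufficiency in Theorem A(iii) follows.

*Proof.* Consider
$$J=x^{-1}A+y^{-1}A=a^{-1}A_{<0}\oplus D\oplus\sigma(a)^{-1}A_{>0}.$$
Since $x^{-1}A\cap y^{-1}A=A$, there is a graded free resolution
$$0\to A\to x^{-1}A\oplus y^{-1}A\to J\to0,\tag{5}$$
and $J/A\cong A/xA\oplus A/yA$. Now $P/A$ is the $\mathfrak p$-primary component of $J/A$ for left multiplication by $D$, so it is a direct summand of $J/A$. Therefore $P$ is a finitely generated graded $A$-module of projective dimension at most one.

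The category of graded $A$-modules is $D$-linear: let $\varphi\in D$ act on $N_i$ as right multiplication by $\sigma^{-i}(\varphi)$. On $A$, $P$ and $J$ this is left multiplication. For this action, $P/A$ is killed by $\pi^{m+n}$, and $J/P$ is killed by an element outside $\mathfrak p$. Write $N(i)_j=N_{i+j}$.

*Self-extensions.* For graded $N$, the group $\operatorname{Ext}^1_{\rm gr}(P,N)$ is a quotient of $\operatorname{Ext}^1_{\rm gr}(P/A,N)$, so it equals its localization at $\mathfrak p$. By (5),
$$\operatorname{Ext}^1_{\rm gr}(P,N)=\operatorname{Ext}^1_{\rm gr}(J,N)_{\mathfrak p}=\big(N_0/(N_{-1}x+N_1y)\big)_{\mathfrak p}.$$
For $N=P(i)$, the quotient being localized is $P_i/(P_{i-1}x+P_{i+1}y)$, with $D$ acting on the right. It is zero for $|i|\ge2$. For $i=1,0,-1$ it is killed by $\sigma^{-1}(\pi)^n$, $a/\pi^m$, $\sigma(\pi)^m$ respectively. None of these lies in $\mathfrak p$. Hence $\operatorname{Ext}_A^1(P,P)=0$.

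*Generation.* Let $N$ be a complex of graded modules with $\operatorname{RHom}_{\rm gr}(P,N(i))=0$ for all $i$, and let $H$ be its total cohomology. The sequence $0\to A\to P\to P/A\to0$ shows that $H\pi^{m+n}=0$. Then $Hx$ is killed by powers of both $\pi$ and $\sigma^{-1}(\pi)$, so $Hx=0$. Likewise $Hy=0$.

Also $\operatorname{RHom}_{\rm gr}(J,N(i))_{\mathfrak p}=0$. By (5), the map $(x,y)\colon H_{i-1}\oplus H_{i+1}\to H_i$ becomes surjective after localization at $\mathfrak p$. This map is zero and $H_i$ is $\mathfrak p$-primary, so $H=0$. By (F4), $A$ lies in the thick subcategory generated by the $P(i)$. Forgetting the grading, we conclude that $P$ is tilting.

*Endomorphisms.* Put $x'=\pi^{-n}x\pi^n$ and $y'=\pi^{-m}y\pi^m$. Then $y'x'=c$, so $D,x',y'$ generate a copy $B$ of $\mathcal A(D,q,c)$. We have $PR_+=\pi^{-n}R_+$ and $PR_-=\pi^{-m}R_-$. By (1) applied to $B$,
$$\operatorname{End}_AP=\{z\in Q:zP\subseteq P\}\subseteq \pi^{-n}R_+\pi^n\cap\pi^{-m}R_-\pi^m=B.$$
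Conversely, $x'P_j\subseteq P$ is clear for $j\geq0$. For $j\ge1$,
$$x'P_{-j}=\pi^{-n}\sigma(\pi)^{n-m}\sigma(a)Dy^{j-1}\subseteq P,$$
because $\pi^n\sigma(\pi)^m$ divides $\sigma(a)$. Symmetrically $y'P\subseteq P$. Thus $\operatorname{End}_AP=B$. ∎

## 4. Rigidity of derived equivalences

Suppose that $B=\mathcal A(D',q',b)$, with generators $h',x',y'$, is derived equivalent to $A$. Fix $U,V$ as in (F1). The functor $F=-\otimes_B^LU$ and its inverse preserve bounded complexes, and also bounded complexes with finitely generated cohomology. Arguing "by symmetry" means applying the same argument to $V$.

The first lemma adapts to complexes the passage to fractions used in [RS] and [BRT].

**Lemma 4.1.** *For a $B$-$A$-bimodule finitely generated on both sides, the left and right torsion submodules coincide and are killed by a nonzero ideal of $A$.*

*Exactly one cohomology bimodule of $U$ is not torsion. Let $M$ be its quotient by torsion. There are embeddings $B\subseteq T$ and $M\subseteq T$ such that both actions on $M$ are given by multiplication, $MT=T$, and $\operatorname{Frac}B=Q$.*

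*Proof.* Let $H$ be such a bimodule. Its right torsion submodule is finitely generated on the left. Its right annihilator is therefore a finite intersection of nonzero right ideals, hence nonzero. By (F3) this submodule has GK dimension at most one on the left, so it is left torsion. The converse is symmetric.

Put $Q'=\operatorname{Frac}B$. Nonzero elements of $B$ act injectively, hence bijectively, on the finite-dimensional $Q$-space $H\otimes_AQ$. Together with the same statement on the other side, this gives
$$Q'\otimes_BU\simeq Q'\otimes_BU\otimes_AQ\simeq U\otimes_AQ,$$
and similarly for $V$. These localized complexes are mutually inverse over the division rings $Q'$ and $Q$. By the Künneth formula, their total cohomology has dimension one on each side.

So $M$ exists and has rank one on each side. Since $T$ is a principal ideal domain, we may choose an isomorphism $M\otimes_AT\cong T$. The left action then embeds $B$ in $\operatorname{End}_T(T)=T$. Rank one on the left gives $Q'=Q$. ∎

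We keep these identifications. They commute with algebraic extension of $k$. By (F2), $Z(B)=Z(A)$ inside $Q$.

For an orbit $O$, define homomorphisms $\nu_O^\pm\colon T^\times\to\mathbb Z$ by
$$\nu_O^+(\varphi x^j)=\nu_O(\varphi),\qquad \nu_O^-(\varphi y^j)=\nu_O(\varphi)\qquad(\varphi\in K^\times,\ j\in\mathbb Z).$$
They are homomorphisms because $\nu_O$ is $\sigma$-invariant. Both are nonnegative on $A\cap T^\times$. Since $x=\sigma(a)y^{-1}$,
$$\nu^-_O(u)-\nu_O^+(u)=\nu_O(a)\deg u,\tag{6}$$
where $\deg$ refers to the grading of $T$.

**Lemma 4.2.** *If $u,z\in T^\times$ and $uMz\subseteq M$, then $\nu_O^\pm(u)+\nu_O^\pm(z)\ge0$ for each sign. In particular, $\nu_O^\pm\geq0$ on $B\cap T^\times$.*

*Proof.* There are nonzero $d,e\in D$ with $e\in M\subseteq d^{-1}A$. Then $du^jez^j\in A$ for all $j\ge0$. Apply $\nu_O^\pm$ and let $j\to\infty$. ∎

Call an orbit *ordinary* if it is not $\{(h)\}$.

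**Lemma 4.3.** *The element $h'$ is a unit of $T$, and $\nu^+_O(h')=\nu_O^-(h')=0$ for every ordinary orbit $O$.*

*Proof.* It suffices to find $j$ with
$$Mh^jx^j\subseteq h'M,\qquad Mh^jy^j\subseteq h'M.\tag{7}$$
Indeed, (7) and $MT=T$ give $h'\in T^\times$. Since $\nu_O^+(h^jx^j)=\nu_O^-(h^jy^j)=0$, Lemma 4.2 then shows that $\nu_O^\pm$ is nonnegative on both $h'$ and $h'^{-1}$.

If $h'$ is invertible in $B$, then (7) is trivial. So let $D'=k[h']$.

Suppose $q$ has infinite order. Since $h'$ is normal in $B$, the quotient $M/h'M$ is a torsion bimodule. By Lemma 4.1 it is killed by a nonzero ideal $I$ of $A$. Choose $0\ne\varphi\in I\cap D$. Then $I$ contains $\varphi x^j$ and $\sigma^j(\varphi)x^j$. For large $j$, the polynomials $\varphi$ and $\sigma^j(\varphi)$ have no common nonzero root in $\bar k$, and so $h^jx^j\in I$. Likewise $h^jy^j\in I$. This proves (7).

Suppose $q$ has order $\ell$. The common centre $Z$ is not $k$, so $q'$ has some finite order $\ell'\ge2$. We claim that a power of $h^\ell$ lies in $h'^{\ell'}Z$, which implies (7). To prove this we may assume $k=\bar k$.

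For a maximal ideal $\mathfrak m$ of $Z$, consider the bounded complexes whose cohomology is finitely generated and killed by a power of $\mathfrak m$. By (F2), $F$ restricts to an equivalence between these categories over $B$ and over $A$. Their Grothendieck groups are free on the simple modules killed by $\mathfrak m$. So $A$ and $B$ have the same number of such simple modules.

Discard the finitely many $\mathfrak m$ that contain both $x^\ell,y^\ell$ or both $x'^{\ell'},y'^{\ell'}$. For the remaining $\mathfrak m$ we have two facts.

- If $h^\ell\notin\mathfrak m$, then $A/\mathfrak mA$ is generated by two $q$-commuting elements whose $\ell$th powers are nonzero scalars. It is therefore $M_\ell(k)$, and has one simple module.
- If $h'^{\ell'}\in\mathfrak m$, a simple $B/\mathfrak mB$-module is killed by the normal element $h'$. It is thus a character of the commutative algebra $B/h'B$, nonzero on $x'$ or on $y'$. The automorphism $(x',y')\mapsto(q'x',q'^{-1}y')$ fixes $Z$, and twisting by it gives a second simple module.

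Hence the zero locus of $h'^{\ell'}$ lies in that of $h^\ell$, except possibly for finitely many points. It has no isolated points, by Krull's principal ideal theorem. So there are no exceptions, and the claim follows from the Nullstellensatz. ∎

**Lemma 4.4.** *Suppose that $u\in K^\times$ and $v\in T^\times$ generate $Q$ as a division $k$-algebra, and that $vu=\lambda uv$ with $\lambda\in k^\times$. Then $\delta=\deg v$ is $\pm1$, $u=\gamma h^\varepsilon$ with $\gamma\in k^\times$ and $\varepsilon=\pm1$, and $\lambda=q^{\varepsilon\delta}$.*

*Proof.* Since $Q$ is noncommutative, $\delta\neq0$. The ring $T'=\bigoplus_jk(u)v^j$ is a graded Ore subdomain of $T$ with division ring of fractions $Q$. For $z\in T^\times$, write $zr_1=r_2$ with $r_1,r_2\in T'\setminus0$. Taking top homogeneous components shows that $z\in T'$. So $T'=T$, which means $\delta=\pm1$ and $k(u)=K$.

Thus $u$ is a Möbius function of $h$. Since $\sigma^\delta(u)=\lambda u$, its zero and its pole are fixed by multiplication by $q$. They are therefore $0$ and $\infty$, in some order. ∎

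**Proposition 4.5.** *Suppose $a$ is not a monomial. Then $b$ is not a monomial, $q'=q^{\pm1}$, $h'=\gamma h^\varepsilon$, and $D'=D$ inside $T$. After possibly interchanging $x'$ and $y'$,*
$$x'=fx,\qquad y'=gy,\qquad f,g\in K^\times,\qquad \nu_O(f)=\nu_O(g)=0\ \text{ for all }O.\tag{8}$$
*Consequently $B=\mathcal A(D,q,c)$, where $c=y'x'$ has the form $b(\gamma_1h^\varepsilon)$ with $\gamma_1\in k^\times$, and $\nu_O(c)=\nu_O(a)$ for all $O$.*

*Proof.* Some ordinary orbit has $\nu_O(a)>0$. Lemma 4.3 and (6) give $\deg h'=0$, so $h'\in K$. Then $y'x'=b(h')\in K^\times$, so $x',y'\in T^\times$.

Lemma 4.4, applied to $h'$ and $x'$, gives $h'=\gamma h^\varepsilon$, $q'=q^{\pm1}$ and $\deg x'=\pm1$. After a possible interchange we have $x'=fx$ and $y'=gy$, and $c=y'x'$ is $b(h')$ or $b(q'h')$. By Lemma 4.2, $\nu_O(f)$ and $\nu_O(g)$ are nonnegative. As $c=g\sigma^{-1}(f)a$,
$$\nu_O(c)=\nu_O(a)+\nu_O(f)+\nu_O(g)\ge\nu_O(a).\tag{9}$$
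So $b$ is not a monomial, and we may use symmetry.

If $D=k[h]$, Lemma 4.2 for the orbit $\{(h)\}$ gives $\varepsilon=1$ and $h'^{-1}\notin B$. Thus $D'$ is a polynomial ring whenever $D$ is, and the converse holds by symmetry. Hence $D'=D$.

Finally, (9) gives $\dim_kD'/bD'=\dim_kD/cD\ge\dim_kD/aD$. By symmetry this is an equality, so (9) is an equality for every $O$. ∎

**Proposition 4.6.** *Theorem A holds when $a$ is a monomial.*

*Proof.* By Proposition 4.5 applied to $V$, $b$ is also a monomial. We may take $a=h^N$ and $b=h'^{N'}$. It suffices to prove that $q'=q^{\pm1}$, that $D$ and $D'$ are of the same type, and that $N=N'$ in the polynomial case.

By Lemma 4.3, $h'$ and hence $x',y'$ are units of $T$. For ordinary $O$, the nonnegative integers $\nu^+_O(x')$ and $\nu_O^+(y')$ sum to $N'\nu_O^+(h')=0$. So $\nu_O^+$ vanishes on the group $G$ generated by $k^\times,h',x'$. In particular, if $\varphi x^j\in G$, the degree of the rational function $\varphi$ (numerator degree minus denominator degree) equals its order at $h=0$.

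The group $G/k^\times$ is free abelian on $h',x'$. Choose a basis $u,v$ of it with $u\in K$. Then $vu=q'^{\pm1}uv$. Lemma 4.4 shows that $q'=q^{\pm1}$ and that
$$L\colon G/k^\times\to\mathbb Z^2,\qquad \varphi x^j\mapsto(\operatorname{ord}_{h=0}\varphi,\ j),$$
is an isomorphism.

Let $C_A\subseteq\mathbb R^2$ be the cone spanned by $(1,0),(0,1),(N,-1)$, together with $(-1,0)$ in the Laurent case. These are the exponents of the generators of $A$ as monomials in $h,x$. Define $C_B$ in the same way in $(G/k^\times)\otimes\mathbb R$, using the basis $h',x'$.

For $\xi\in\mathbb R^2$, the formula
$$\operatorname{val}_\xi\Big(\sum\alpha_{ij}h^ix^j\Big)=\min\{\langle\xi,(i,j)\rangle:\alpha_{ij}\ne0\}$$
defines a valuation of the quantum torus, which extends to $Q$. By the equality of degree and order noted above, $\operatorname{val}_\xi(z)=\langle\xi,L(z)\rangle$ for $z\in G$.

Since $M$ is nonzero and finitely generated over $A$, the valuation $\operatorname{val}_\xi$ is nonnegative on $A$ if and only if it is bounded below on $M$. The same holds for $B$. So $C_A$ and $L(C_B)$ have the same dual cone, and are equal.

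The cone $C_A$ is the whole plane if $D=k[h^{\pm1}]$. If $D=k[h]$, it is a half-plane when $N=0$. When $N\geq1$ it is pointed, and its primitive boundary vectors span a sublattice of index $N$. These properties are preserved by $L$, which completes the proof. ∎

From now on $a$ is not a monomial, and we use the notation of Proposition 4.5.

## 5. Necessity in Theorem A(i) and (ii)

If the equivalence comes from an isomorphism, we may take $M=A$, so that $B=A$ inside $T$. Then $f,g\in D$, and they are units by (8). Thus $c\in D^\times a$. This proves (i).

Now suppose that $U=M$ is an invertible bimodule. In particular $M$ is projective over $A$.

**Lemma 5.1.** *There are $w_\pm\in K^\times$ with $MR_\pm=w_\pm R_\pm$, and $M=w_+R_+\cap w_-R_-$. In particular, $M$ is graded.*

*Proof.* Flatness of $M$ and (1) give $M=MR_+\cap MR_-$. We treat $R_+$; the argument for $R_-$ is the same. Let $R=R_+[h^{-1}]$ and $N=MR$. This is a projective $R$-module with $hNh^{-1}\subseteq N$.

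Conjugation by $h$ is diagonalizable on $T$. Its eigenspaces are the $x^iC$, where $C=K$ if $q$ has infinite order and $C=K[x^{\pm\ell}]$ if $q$ has order $\ell$. The ring $C_0=C\cap R$ is a commutative Laurent polynomial ring, and $R$ is free over it.

So $N$ is the direct sum of its eigenspaces $N\cap x^iC$, each projective over $C_0$. Since $NT=T$, the localization of $N\cap x^iC$ at $D\setminus0$ is $x^iC$. Each eigenspace thus has rank one, and it is free because $C_0$ is a noetherian unique factorization domain. A generator lies in $x^iC^\times$, so it is homogeneous. Hence $N$ is graded. As $x\in R^\times$, we get $N=N_0R=w_+R$ for some $w_+\in K^\times$.

This finishes the Laurent case. If $D=k[h]$, multiply $w_+$ by a power of $h$ so that $I=w_+^{-1}MR_+$ is contained in $R_+$ but not in $hR_+$. The right ideal $I$ contains a power of $h$, so any $z\in Q$ with $zI\subseteq R_+$ lies in $R$. Since $R_+/hR_+$ is a domain, such a $z$ lies in $R_+$. Thus the dual of $I$ is $R_+$. Being finitely generated projective, $I$ is reflexive, so $I=R_+$. ∎

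From $x'M\subseteq M$ and $y'M\subseteq M$ we get
$$f\sigma(w_+)/w_+\in D,\qquad g\sigma^{-1}(w_-)/w_-\in D.$$
Both elements are units, by (8). Put $w=w_-/w_+$ and $s(\mathfrak p)=\operatorname{ord}_{\mathfrak p}w$. Then $c=g\sigma^{-1}(f)a$ lies in $D^\times aw/\sigma^{-1}(w)$, so (3) holds.

We claim that $s(\mathfrak p)\in\Sigma_{\mathfrak p}(a)$ for every $\mathfrak p$. The dual basis lemma gives $1=\sum u_jv_j$ with $u_j\in M$, $v_j\in T$ and $v_jM\subseteq A$. Since $M$ is graded, we may take $u_j,v_j$ homogeneous of opposite degrees. Each $u_jv_j\in K$ preserves $M$, hence $w_+R_+$, so it lies in $D$. Some product $e=uv$ is therefore outside $\mathfrak p$, and
$$eM\subseteq uA\subseteq M.$$
Write $u=\varphi x^i$. Multiplying these inclusions on the right by $R_+$ and by $R_-$ gives
$$\operatorname{ord}_{\mathfrak p}w_+=\operatorname{ord}_{\mathfrak p}\varphi,\qquad \operatorname{ord}_{\mathfrak p}w_-=\operatorname{ord}_{\mathfrak p}(\varphi x^iy^i).$$
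So $s(\mathfrak p)=\theta^a_{\mathfrak p}(i)$, as claimed.

Apply the claim to each $\mathfrak p_i$ and use (2) and (3). This gives
$$\Sigma_{\mathfrak p}(c)+s(\mathfrak p)\subseteq\Sigma_{\mathfrak p}(a).\tag{10}$$
Let $r_O(a)$ be the length of the word of $a$ on the orbit $O$ of $\mathfrak p$. If $O$ is infinite or $\nu_O(a)=0$, the set $\Sigma_{\mathfrak p}(a)$ has $r_O(a)+1$ elements. Otherwise it consists of $r_O(a)$ residue classes modulo $\nu_O(a)=\nu_O(c)$. Hence $r_O(c)\le r_O(a)$, with equality exactly when (10) is an equality.

Summing over $O$ shows that $b$ has at most as many distinct prime factors as $a$. By symmetry the two numbers agree. So (10) is always an equality, and the words agree. This proves (ii).

## 6. Necessity in Theorem A(iii)

Return to an arbitrary $U$. The partitions on $\{(h)\}$ agree by Proposition 4.5, so only ordinary orbits remain.

We may assume $k=\bar k$. To see this, let $p\in\bar k$ be a root, of multiplicity $e$, of a generator of a prime in $O$. The partition on $q^{\mathbb Z}p$ is obtained from the partition on $O$ by multiplying each part by $e$ and, if $q$ has order $\ell$, repeating it $\ell/|O|$ times. So the former determines the latter.

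Fix $O=q^{\mathbb Z}p\subseteq k^\times$, and let $m_i$ be the multiplicity of $q^ip$ as a root of $a$.

### 6.1. The case where $q$ has finite order $\ell$

By (F2), $A/[A,A]\cong B/[B,B]$ as modules over $D^\sigma$. We have $[A,A]=[h,A]+[x,A]+[y,A]$. The defining relations give the following description of the degree $j$ part of $A/[A,A]$.

- If $\ell\nmid j$, it is killed by $h^\ell$, since $[h,A_j]=hA_j$.
- If $\ell\mid j$ and $j\neq0$, it is $D/(\sigma-1)D\cong D^\sigma$. For $j>0$ this follows from $[x,\varphi x^{j-1}]=(\sigma-1)(\varphi)x^j$ and $[y,\varphi x^{j+1}]=(\sigma^{-1}-1)(\varphi\sigma(a))x^j$. The case $j<0$ is symmetric.
- If $j=0$, it is $D/(\sigma-1)(aD)$.

Tensor over $D^\sigma$ with $k[[t]]$, where $t=h^\ell-p^\ell$. Only degree zero contributes torsion. Since $\ell$ is invertible in $k$, the ring $D$ becomes $\bigoplus_{i\in\mathbb Z/\ell}k[[t]]e_i$, where $e_i$ is the idempotent at $q^ip$ and $\sigma(e_i)=e_{i-1}$. The degree zero part becomes
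$$\Big(\bigoplus_{i\in\mathbb Z/\ell}k[[t]]e_i\Big)\Big/\big\langle t^{m_i}(e_i-e_{i-1})\big\rangle .$$
Choose $i_0$ with $m_{i_0}$ maximal. The relation indexed by $i_0$ follows from the others. The elements $e_0$ and $e_i-e_{i-1}$, for $i\ne i_0$, form a basis. So the torsion submodule is $\bigoplus_{i\ne i_0}k[[t]]/(t^{m_i})$.

Thus the partitions of $a$ and $c$ on $O$ agree after removing one largest part from each. Their sums agree by Proposition 4.5, so they are equal.

### 6.2. The case where $q$ has infinite order

Let $S$ be the set of nonzero elements of $D$ whose prime factors all lie in $O$. Let $S'$ be the set of those with no prime factor in $O$. Both are $\sigma$-stable, so they are Ore sets in $A$ and $B$. Let $\mathcal W$ be the category of $S$-torsion $A$-modules. Let $\mathcal D_O(A)\subseteq D^b(\operatorname{Mod}A)$ consist of the complexes with cohomology in $\mathcal W$, and define $\mathcal D_O(B)$ likewise.

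**Step 1. $F$ restricts to an equivalence $\mathcal D_O(B)\to\mathcal D_O(A)$.**

For $r\in O$ let $N_r=B/(h-r)B$. It is generated by an $h$-eigenvector, and its $h$-eigenspaces are one-dimensional. So $\operatorname{End}N_r=k$, and $F(N_r)$ is indecomposable.

The complex $F(N_r)$ is the cone of left multiplication by $h-r$ on $U$. Nonzero ideals of $A$ meet $D\setminus0$, so Lemma 4.1 shows that $U\otimes_AT$ has the single cohomology module $T$. On it, $h-r$ is bijective. Hence the cohomology of $F(N_r)$ is $D$-torsion. Primary decomposition shows that the natural map
$$F(N_r)\to F(N_r)S^{-1}\oplus F(N_r)S'^{-1}$$
is a quasi-isomorphism. One of the summands must vanish.

The cohomology of $F(N_r)$ has $M/(h-r)M$ as a subquotient. Write the nonzero fractional ideal $M\cap K$ as $eD$. The class of $e$ in $M/(h-r)M$ is nonzero and is killed by $h-r$ on the right. So the second summand is nonzero, and $F(N_r)S^{-1}=0$.

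This holds for every $r\in O$, so $S$ acts invertibly on the left on the cohomology of $US^{-1}$. Thus $US^{-1}\simeq S^{-1}US^{-1}$. For $C\in\mathcal D_O(B)$ it follows that $F(C)S^{-1}=0$, that is, $F(C)\in\mathcal D_O(A)$.

By symmetry $F^{-1}$ maps $\mathcal D_O(A)$ into $\mathcal D_{O'}(B)$ for some orbit $O'$. Applying it to $F(N_r)$ shows that $O'=O$.

**Step 2. A model for $\mathcal W$.**

A module $N\in\mathcal W$ is the direct sum of its generalized $h$-eigenspaces $N^i$, with eigenvalues $q^ip$. Let $t$ act on $N^i$ as $q^{-i}h-p$. This operator is locally nilpotent and commutes with $A$.

So $N$ is the same thing as a family of torsion $k[[t]]$-modules $N^i$, with maps $x\colon N^{i-1}\to N^i$ and $y\colon N^i\to N^{i-1}$ whose two composites are $a(q^i(t+p))$. This series is a unit times $t^{m_i}$. Absorb the units into the maps $y$, and identify $N^{i-1}$ with $N^i$ whenever $m_i=0$.

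Let $(\mu_1,\dots,\mu_d)$ be the word of $a$ on $O$. Let $\Lambda_a$ be the path algebra over $k[[t]]$ of the quiver
$$0\rightleftarrows1\rightleftarrows\cdots\rightleftarrows d,$$
modulo the relations that both composites of the arrows between $i-1$ and $i$ equal $t^{\mu_i}$. We have shown that $\mathcal W$ is equivalent to the category of $t$-torsion $\Lambda_a$-modules.

Each $e_i\Lambda_ae_j$ is generated over $k[[t]]$ by the shortest path. It is free of rank one, as one sees by sending the arrows to the matrices $E_{i-1,i}$ and $t^{\mu_i}E_{i,i-1}$. Consequently $Z(\Lambda_a)=k[[t]]$, and
$$\Lambda_a/[\Lambda_a,\Lambda_a]=\Big(\bigoplus_{i=0}^dk[[t]]e_i\Big)\Big/\big\langle t^{\mu_i}(e_i-e_{i-1})\big\rangle\cong k[[t]]\oplus\bigoplus_{i=1}^dk[[t]]/(t^{\mu_i}).\tag{11}$$

The modules $A/(h-r)^nA$, for $r\in O$ and $n\ge1$, generate $\mathcal W$. They correspond to finite-dimensional $\Lambda_a$-modules. So $\mathcal W$ is locally finite, and its objects of finite length are exactly those finitely generated over $A$.

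By Matlis duality, $E=\operatorname{Hom}_{k[[t]]}(\Lambda_a,k((t))/k[[t]])$ is the injective hull in $\mathcal W$ of the sum of its $d+1$ simple objects, and $\operatorname{End}E\cong\Lambda_a$. Every injective object of $\mathcal W$ is a direct sum of summands of $E$. In particular it is $t$-divisible.

**Step 3. The natural functor $D^b(\mathcal W)\to\mathcal D_O(A)$ is an equivalence.**

Let $I$ be injective in $\mathcal W$. Divisibility gives $\operatorname{Ext}^{>0}_A(A/(h-r)^nA,I)=0$. Any $N\in\mathcal W$ fits into an exact sequence $0\to N'\to G\to N\to0$ in $\mathcal W$, where $G$ is a direct sum of such cyclic modules. The map $\operatorname{Hom}(G,I)\to\operatorname{Hom}(N',I)$ is onto. So $\operatorname{Ext}^1_A(N,I)=0$, and $\operatorname{Ext}_A^{j+1}(N,I)=\operatorname{Ext}^j_A(N',I)$ for $j\geq1$.

By induction $\operatorname{Ext}_A^{>0}(N,I)=0$. Ext groups in $\mathcal W$ therefore agree with those over $A$. Induction on the length of a complex gives the equivalence.

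**Step 4. Recovering the partition.**

Consider the objects $C\in D^b(\mathcal W)$ such that $\bigoplus_j\operatorname{Hom}(N,C[j])$ is finite-dimensional for every $N\in D^b(\mathcal W)$ with finitely generated cohomology. We claim that they form $K^b(\operatorname{add}E)$.

Objects of $K^b(\operatorname{add}E)$ have this property, because $E$ is injective with finite socle. Conversely, take a minimal injective resolution $C\to I^\bullet$. For simple $N$ we have $\operatorname{Hom}(N,C[j])=\operatorname{Hom}(N,I^j)$. The property thus forces $\bigoplus_jI^j$ to have finitely many indecomposable summands. This proves the claim.

By Steps 1 and 3, $F$ identifies these subcategories for $B$ and $A$. Hence
$$K^b(\operatorname{proj}\Lambda_c)\simeq K^b(\operatorname{proj}\Lambda_a).$$
By (F1) and (F2), the modules (11) for $a$ and $c$ are isomorphic up to an automorphism of $k[[t]]$. Their elementary divisors therefore agree, so $a$ and $c$ have the same partition on $O$. This completes the proof of Theorem A. ∎

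## 7. Proof of Theorem B

Let $M$ be an invertible $A$-bimodule, and choose an isomorphism $M\otimes_AT\cong T$. By Proposition 4.5, the left action is given by an automorphism $\psi$ of $T$ that restricts to an automorphism $\tau\colon h\mapsto\gamma h^\varepsilon$ of $D$. Put $\delta=\deg\psi(x)$.

We have $q^{\varepsilon\delta}=q$ by Lemma 4.4. The polynomial $c$ of Proposition 4.5 is $\tau(a)$ or $\sigma^{-1}\tau(a)$, so Section 5 gives $(\tau,\delta)\in\Gamma$. Conversely, (4) and the construction in Proposition 3.1 realize every element of $\Gamma$.

Changing the chosen isomorphism changes $\psi$ by an inner automorphism of $T$, and so changes $(\tau,\delta)$ by a power of $(\sigma,1)$. Tensor product corresponds to composition of the maps $\psi$ in reverse order. Hence $M\mapsto(\tau,\delta)^{-1}$ defines a surjective homomorphism $\operatorname{Pic}_kA\to\Gamma/\langle(\sigma,1)\rangle$.

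If $M$ is in the kernel, we can arrange $\tau=\mathrm{id}$, $\delta=1$ and $w_+=1$. Section 5, with $c=a$, then gives
$$\psi(x)=ux\quad(u\in D^\times),\qquad M=M_s:=R_+\cap wR_-.$$
Here the divisor $s$ of $w$ is constant on orbits by (3), and $\Sigma_{\mathfrak p}(a)+s(\mathfrak p)=\Sigma_{\mathfrak p}(a)$ for all $\mathfrak p$. These conditions say precisely that $s\in\Pi$.

Conversely, for $s\in\Pi$ the element $w$ normalizes $R_-$, and the proof of Proposition 3.1 shows that $M_s$ is an invertible $A$-bimodule. Lemma 5.1 gives $M_sM_{s'}=M_{s+s'}$. The automorphism that fixes $K$ and sends $x$ to $ux$ preserves $A$ and every $M_s$. Twisting the left action on $M_s$ by it therefore defines a homomorphism from $D^\times\times\Pi$ onto the kernel.

The bimodule attached to $(u,s)$ is trivial exactly when $M_s=zA$ and $\psi$ is conjugation by $z$, for some $z\in T^\times$. Such a $z$ commutes with $h$ and satisfies $zR_+=R_+$. So $z=dx^j$ with $d\in D^\times$ and $q^j=1$, and every element of this form occurs. It gives $u=d/\sigma(d)$, and $s$ is the divisor of $x^jy^j$. These pairs form $\Delta\times\Pi_0$. ∎

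## References

[AK] M. A. Armenta, B. Keller, *Derived invariance of the Tamarkin–Tsygan calculus of an algebra*, arXiv:1811.04440.

[B] V. V. Bavula, *Generalized Weyl algebras and their representations*, St. Petersburg Math. J. 4 (1993), 71–92.

[BJ] V. V. Bavula, D. A. Jordan, *Isomorphism problems and groups of automorphisms for generalized Weyl algebras*, Trans. Amer. Math. Soc. 353 (2001), 769–794.

[BRT] Yu. Berest, A. Ramadoss, X. Tang, *The Picard group of a noncommutative algebraic torus*, arXiv:1010.3779.

[CGWZ] K. Chan, J. Gaddis, R. Won, J. J. Zhang, *Reflexive hull discriminants and applications*, arXiv:2104.11062.

[H] T. J. Hodges, *Noncommutative deformations of type-A Kleinian singularities*, J. Algebra 161 (1993), 271–290.

[IR] O. Iyama, I. Reiten, *Fomin–Zelevinsky mutation and tilting modules over Calabi–Yau algebras*, Amer. J. Math. 130 (2008), 1087–1149.

[KL] G. R. Krause, T. H. Lenagan, *Growth of Algebras and Gelfand–Kirillov Dimension*, revised edition, Amer. Math. Soc., 2000.

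[N] A. Neeman, *The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel*, Ann. Sci. École Norm. Sup. 25 (1992), 547–566.

[R1] J. Rickard, *Morita theory for derived categories*, J. London Math. Soc. 39 (1989), 436–456.

[R2] J. Rickard, *Derived equivalences as derived functors*, J. London Math. Soc. 43 (1991), 37–48.

[RS] L. Richard, A. Solotar, *Isomorphisms between quantum generalized Weyl algebras*, J. Algebra Appl. 5 (2006), 271–285.

[SV] M. Suárez-Alvarez, Q. Vivas, *Automorphisms and isomorphisms of quantum generalized Weyl algebras*, J. Algebra 424 (2015), 540–552.

[T] A. Tikaradze, *Morita equivalence problem for symplectic reflection algebras*, arXiv:2404.03811.
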